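\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\Prb}{\mathbb P}\newcommand{\E}{\mathbb E}\newcommand{\sR}{\mathbb R}\newcommand{\sZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L^d}\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}\newcommand{\sC}{\mathcal C_{<\infty}}
\newcommand{\fE}{\mathfrak E}\newcommand{\fF}{\mathfrak F}\newcommand{\fT}{\mathfrak T}\newcommand{\dis}{\mathfrak d}
\newcommand{\bR}{\mathrm R}\newcommand{\br}{\mathrm r}\newcommand{\ep}{\varepsilon}\newcommand{\wI}{\widetilde I}
\newcommand{\ls}{\overline{\ell}}\newcommand{\li}{\underline{\ell}}
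\DeclareMathOperator{\card}{card}\DeclareMathOperator{\cyl}{cyl}\DeclareMathOperator{\capa}{Cap}\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}\newtheorem{rk}[thm]{Remark}\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}
\title{Large deviation principle for the minimal cutsets in first passage percolation under optimal hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract:} We study the minimal cutsets between two parts of the boundary of a Lipschitz domain, for i.i.d.\ capacities of law $G$ on the edges of $\sZ^d/n$, where $d\geq2$ and $G(\{0\})<1-p_c(d)$. For bounded capacities, Dembin and Th\'eret obtained large deviation bounds of surface order for almost minimal cutsets, and they left open the large deviation principle for the minimal cutsets themselves. We prove that this principle, with the expected rate function, holds in every domain if and only if two conditions are met. First, $t^{-(d-2)/(d-1)}\log G(]t,\infty[)$ goes to $-\infty$, which is automatic for $d=2$. Second, $G$ has no atom at the minimum of its support, except possibly at $0$ when $d\geq3$. An atom at a positive minimum can rule out every rate function. We also obtain the large deviation principle for the maximal flow under the first condition alone, and the rate of its lower tail without any moment assumption.

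\section{Introduction}
\subsection{First definitions and main results}
\subsubsection{The environment and the minimal cutsets}
Our notation is close to that of \cite{DT}. Let $d\geq2$ and let $(\sZ^d_n,\E^d_n)$ be the nearest neighbour graph on $\sZ^d/n$. Its edges carry independent capacities $t(e)$ of law $G$ on $[0,\infty[$. We always assume that $G(\{0\})<1-p_c(d)$, where $p_c(d)$ is the threshold of bond percolation; otherwise the flow constant vanishes. We put
\[N=n^{d-1},\qquad \delta=\min\operatorname{supp}G,\qquad \overline G(t)=G(]t,\infty[),\qquad\gamma=\frac{d-2}{d-1}.\]
We write $\cL$ for the Lebesgue measure and $\cH$ for the $(d-1)$-dimensional Hausdorff measure. For a sequence of events $(A_n)$, let
\[\ls(A_n)=\limsup_{n\to\infty}\frac1N\log\Prb(A_n),\qquad\li(A_n)=\liminf_{n\to\infty}\frac1N\log\Prb(A_n).\]
The next hypothesis is in force in the whole paper.
\begin{hypo}\label{h:dom}
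The set $\Omega\subset\sR^d$ is open, bounded and connected, with Lipschitz boundary $\Gamma$. The sets $\Gamma^1,\Gamma^2$ are non-empty, relatively open in $\Gamma$ and at positive distance from each other. Their boundaries in $\Gamma$ are $\cH$-negligible.
\end{hypo}
Let $\Omega_n=\{x\in\sZ_n^d:d_\infty(x,\Omega)<1/n\}$, let $\Pi_n$ be the set of edges inside $\Omega_n$, and let $\Gamma_n$ be the set of vertices of $\Omega_n$ with a neighbour outside $\Omega_n$. The sources and the sinks are
\[\Gamma_n^i=\{x\in\Gamma_n:\ d_\infty(x,\Gamma^i)<1/n,\ d_\infty(x,\Gamma^{3-i})\geq1/n\},\qquad i=1,2.\]
A \emph{cutset} is a set $\cE\subset\Pi_n$ that meets every path from $\Gamma^1_n$ to $\Gamma^2_n$ in $\Omega_n$. With $c(e)$ the midpoint of $e$, we set
\[V(\cE)=\sum_{e\in\cE}t(e),\qquad\mu_n(\cE)=\frac1N\sum_{e\in\cE}t(e)\delta_{c(e)},\qquad\phi_n=\min\{V(\cE):\cE\text{ is a cutset}\}.\]
Thus $\phi_n$ is the maximal flow. Let $\br(\cE)$ be the set of vertices joined to $\Gamma_n^1$ in $\Pi_n\setminus\cE$. For $S\subset\sZ^d_n$ let $\bR(S)=S+[-\frac1{2n},\frac1{2n}]^d$, and let $\bR(\cE)=\bR(\br(\cE))$.

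\medskip\noindent{\bf Minimal cutsets.} A cutset is \emph{minimal} if $V(\cE)=\phi_n$ and, in the case $G(\{0\})>0$, if it has the least number of edges among such cutsets. This is the convention of \cite{Z}. Without it one could add all the null edges to $\cE$, and $\br(\cE)$ would be a union of percolation clusters. Our object of study is the non-empty random set
\[\cZ_n=\{(\bR(\cE),\mu_n(\cE)):\ \cE\text{ is a minimal cutset}\}.\]

\subsubsection{The limiting objects and the main results}
Let $\cX$ be the space of pairs $z=(E,\mu)$, where $E$ is a Borel set of finite volume, defined up to a negligible set, and $\mu$ is a finite positive measure on $\sR^d$. We write $|z|=\mu(\sR^d)$. The distance on $\cX$ is the sum of $\dis(E,E')=\cL(E\Delta E')$ and of the bounded Lipschitz distance between the measures, which induces the weak topology. The open $\ep$-neighbourhood of $\cF\subset\cX$ is denoted by $\cF^\ep$.

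Let $\sC$ be the family of subsets of $\Omega$ of finite perimeter. The \emph{continuous cutset} of $E\in\sC$ is
\[\fE=\big(\partial^*E\cap(\Omega\cup\Gamma^2)\big)\cup\big(\partial^*(\Omega\setminus E)\cap\Gamma^1\big),\]
where $\partial^*$ is the reduced boundary. We denote its unit normal by $v_E$. In the same way $\fF$ is associated with $F$. Let $\nu$ be the flow constant and let $\cJ_v$ be the rate function of the lower tail of the flow in the direction $v$; both are recalled in section \ref{s:cyl}. Let $\fT$ be the set of the pairs $(E,f\cH|_\fE)$ such that $E\in\sC$, $0\le f\le\nu(v_E)$ and
\begin{equation}\label{e:min}
\forall F\in\sC\qquad\int_\fE f\,d\cH\le\int_{\fF\cap\fE}f\,d\cH+\int_{\fF\setminus\fE}\nu(v_F)\,d\cH.
\end{equation}
We define
\[\wI(z)=\int_\fE\cJ_{v_E(x)}(f(x))\,d\cH(x)\quad\text{if }z=(E,f\cH|_\fE)\in\fT,\qquad\wI(z)=+\infty\quad\text{if }z\notin\fT.\]
This is the rate function of \cite{DT}, with one adjustment. In \cite{DT}, topological closures of reduced boundaries appear in the definition of $\fE$ and in \eqref{e:min}. Since a reduced boundary may be dense, we use the reduced boundaries themselves, as in \cite{CT1}.

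\begin{hypo}\label{h:tail} We have $\lim_{t\to\infty}t^{-\gamma}\log\overline G(t)=-\infty$.\end{hypo}
\begin{hypo}\label{h:atom} Either $G(\{\delta\})=0$, or $\delta=0$ and $d\geq3$.\end{hypo}
Hypothesis \ref{h:tail} always holds if $d=2$. If $d\geq3$, it means that $\E\exp(\theta t(e)^\gamma)<\infty$ for every $\theta$. Hypothesis \ref{h:atom} holds for every continuous law, and for Bernoulli capacities with $G(\{0\})>0$ if $d\geq3$.

\begin{thm}[Large deviation principle for the minimal cutsets]\label{t:main}
Assume hypotheses \ref{h:tail} and \ref{h:atom}. Then $\wI$ is a good rate function and, for every open set $U$ and every closed set $\cF$ of $\cX$,
\[\li(\cZ_n\subset U)\geq-\inf_U\wI,\qquad\ls(\cZ_n\cap\cF\neq\emptyset)\le-\inf_\cF\wI.\]
In particular, whatever the rule used to choose a minimal cutset $\cE_n^{min}$, the pair $(\bR(\cE_n^{min}),\mu_n(\cE_n^{min}))$ satisfies a large deviation principle with speed $n^{d-1}$ and rate function $\wI$.
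\end{thm}

Every law that is not covered by theorem \ref{t:main} falls under one of the three following cases.

\begin{thm}[Optimality of the hypotheses]\label{t:opt}
\begin{enumerate}
\item[(i)] If hypothesis \ref{h:tail} fails, then in every domain $\ls(\phi_n\geq\lambda N)>-\infty$ for all $\lambda$, and the upper bound with rate $\wI$ fails for every rule.
\item[(ii)] If $d=2$ and $G(\{0\})>0$, there is a triple $(\Omega,\Gamma^1,\Gamma^2)$ for which the lower bound with rate $\wI$ fails for every rule.
\item[(iii)] If hypothesis \ref{h:tail} holds, $\delta>0$ and $G(\{\delta\})>0$, there is a triple $(\Omega,\Gamma^1,\Gamma^2)$ for which no rule gives a large deviation principle with speed $n^{d-1}$, whatever the rate function.
\end{enumerate}
In (ii) and (iii), $\Omega$ is a box.
\end{thm}

For the maximal flow, hypothesis \ref{h:atom} is not needed. Let
\[\phi_\Omega=\min_{F\in\sC}\int_\fF\nu(v_F)\,d\cH,\qquad J(\lambda)=\inf\{\wI(z):|z|=\lambda\}.\]

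\begin{thm}[Lower large deviations for the maximal flow]\label{t:flow}
\begin{enumerate}
\item[(i)] Without any assumption on the tail of $G$, the function $J$ is non-increasing on $[0,\phi_\Omega]$, vanishes only at $\phi_\Omega$ and is infinite beyond $\phi_\Omega$. For $0<\lambda\le\phi_\Omega$,
\[-J(\lambda^-)\le\li(\phi_n\le\lambda N)\le\ls(\phi_n\le\lambda N)\le-J(\lambda).\]
If $G(\{\delta\})=0$ or $\delta=0$, then $J(\lambda^-)=J(\lambda)$ for these $\lambda$.
\item[(ii)] The sequence $\phi_n/n^{d-1}$ satisfies a large deviation principle with speed $n^{d-1}$ and good rate function $J$ if and only if hypothesis \ref{h:tail} holds.
\end{enumerate}
\end{thm}

\begin{rk} In cases (i) and (ii) of theorem \ref{t:opt}, we do not determine whether a principle holds with another rate function. The proof of (ii) applies to all cutsets, minimal or not. It shows that the case $d=2$, $G(\{0\})>0$ must also be excluded from the lower bound of \cite[theorem 1.2]{DT}. We do not use that theorem.
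\end{rk}

\subsection{Background}
\subsubsection{Flows in cylinders}\label{s:cyl}
For $M\geq1$, a superscript $M$ means that the capacities are replaced by $t(e)\wedge M$. Let $A$ be a closed hyperrectangle normal to a unit vector $v$, and let $\cyl(A,s)=A+[-s,s]v$. Consider the vertices of this cylinder that have a neighbour outside it. Let $\tau^M_n(A,s)$ be the least truncated capacity of a set of edges that separates, inside the cylinder, those lying strictly below $A$ from those lying strictly above $A$.

\begin{thm}[Rossignol--Th\'eret {\cite[theorem 3.10]{RT1}}]
Let $M<\infty$. There are $\nu^M(v)>0$ and a convex, non-increasing, lower semicontinuous function $\cJ^M_v:[0,\infty[\to[0,\infty]$, which vanishes exactly on $[\nu^M(v),\infty[$ and is infinite below $(\delta\wedge M)\|v\|_1$, such that for all $A$ normal to $v$, $s>0$, $\lambda\geq0$ and $\ep>0$,
\begin{align}
\ls\big(\tau_n^M(A,s)\le\lambda\cH(A)N\big)&\le-\cH(A)\cJ_v^M(\lambda),\label{e:c1}\\
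\li\big(\tau_n^M(A,s)\le(\lambda+\ep)\cH(A)N\big)&\geq-\cH(A)\cJ_v^M(\lambda),\label{e:c2}\\
\ls\big(\tau_n^M(A,s)\geq(\nu^M(v)+\ep)\cH(A)N\big)&=-\infty.\label{e:c3}
\end{align}
\end{thm}
Here we have replaced the value $+\infty$ of the rate function above $\nu^M(v)$ by $0$. By \eqref{e:c1} and \eqref{e:c2}, $\cJ^M_v(\lambda)$ is Borel in $(v,\lambda)$, even in $v$ and non-decreasing in $M$. We set
\[\nu=\sup_M\nu^M,\qquad\cJ_v=\sup_M\cJ_v^M.\]
The flow constant $\nu$ is finite \cite[theorem 2.4]{RT2}. Like each $\nu^M$ (see \cite{RT1,CT1}), it extends to a norm that is invariant under the coordinate reflections. The function $\cJ_v$ is convex, non-increasing and infinite below $\delta\|v\|_1$, and it vanishes exactly on $[\nu(v),\infty[$. Hence
\begin{equation}\label{e:strict}
\lambda'<\lambda\le\nu(v)\ \text{ and }\ \cJ_v(\lambda)<\infty\quad\Longrightarrow\quad\cJ_v(\lambda')>\cJ_v(\lambda).
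\end{equation}
Finally, the least number of edges of a cutset in $\cyl(A,s)$ is $(\|v\|_1\cH(A)+o(1))N$ \cite[lemma 4.1]{RT1}.

\subsubsection{Geometric tools}
The following standard facts can be found in \cite{AFP,M}. Relations between surfaces are understood up to $\cH$-negligible sets. A \emph{rectifiable} set is a countably $(d-1)$-rectifiable Borel set of finite $\cH$-measure.

Let $A,B$ have finite perimeter in an open set, and let $B^{(s)}$ be the set of points where $B$ has density $s$. The open set is partitioned by $B^{(0)}$, $B^{(1)}$ and $\partial^*B=B^{(1/2)}$, and within it
\begin{equation}\label{e:ops}
\begin{gathered}
\partial^*(A\cup B)\subset(\partial^*A\cap B^{(0)})\cup\partial^*B,\qquad\partial^*(A\cap B)\subset(\partial^*A\cap B^{(1)})\cup\partial^*B,\\
\partial^*(A\Delta B)=\partial^*A\,\Delta\,\partial^*B.
\end{gathered}
\end{equation}
The set $\partial^*B$ is rectifiable, and the blow-ups of $B$ at its points converge to half-spaces. For $W$ open, $B\mapsto\int_{\partial^*B\cap W}\nu(v_B)\,d\cH$ is lower semicontinuous for $\dis$.

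The subsets of $\Omega$ whose perimeter in $\Omega$ is at most a given constant form a compact set for $\dis$. Every $F\in\sC$ can be written $\widetilde F\cap\Omega$, where $\widetilde F$ has finite perimeter in $\sR^d$ and $\cH(\partial^*\widetilde F\cap\Gamma)=0$. Indeed, it suffices to take a suitable level set of the extension given by \cite[proposition 3.21]{AFP}.

A rectifiable set $\Sigma$ has a normal $v_\Sigma(x)$ at almost every point. The normals of two such sets agree up to sign almost everywhere on their intersection. Let $Q(x,r)$ be a closed cube with centre $x$, side $r$ and a face normal to $v_\Sigma(x)$, whose orientation depends only on $\pm v_\Sigma(x)$. For every finite measure $m$,
\begin{equation}\label{e:diff}
\lim_{r\to0}r^{1-d}\,m(Q(x,r))=\frac{dm}{d\cH|_\Sigma}(x)\qquad\text{for almost every }x\in\Sigma,
\end{equation}
where the right-hand side is the density of the absolutely continuous part of $m$.

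\subsection{State of the art}
\noindent{\bf Flows and cutsets in a domain.} For piecewise $C^1$ domains and capacities with an exponential moment, Cerf and Th\'eret showed that the lower deviations of $\phi_n$ are of surface order \cite{CT3} and that its upper deviations are of volume order \cite{CT2}. They proved the law of large numbers for the minimal cutsets in \cite{CT1}.

The closest work is \cite{DT}. For bounded capacities and piecewise $C^1$ domains, Dembin and Th\'eret introduce $\wI$ and estimate the probability that some cutset of capacity at most $\phi_n+\ep N$ lies in a given set, as $n\to\infty$ and then $\ep\to0$. They deduce the principle for $\phi_n$ under the same assumptions. Their remark 1.3 leaves open the lower bound for $\ep=0$. The principle at speed $n^d$ is the subject of \cite{DT2}.

\medskip\noindent{\bf Metrics and geodesics.} Verges \cite{V} proved a principle at speed $n$ for the first passage metric when all exponential moments are finite. For directed models, Das, Dauvergne and Vir\'ag \cite{DDV} and Agarwal \cite{A} derive principles for geodesics from principles for the metric.

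\subsection{Sketch of the proof}
\noindent{\bf Step 1. Cheap cutsets.} We estimate the probability that there is a cutset near $E$ whose truncated capacity is locally at most $\mu$. The coverings and the gluing come from \cite{C,CT3,DT}. The upper bound is proved for two cutsets at once. By \eqref{e:strict}, a second cutset that is cheap where the first one is not has an extra cost. Strict monotonicity is used in this way in \cite{DT} and \cite{V}. As a result, we can confine all the minimal cutsets near the set of solutions of a continuous problem.

\medskip\noindent{\bf Step 2. Selecting one solution.} We lower $f$ slightly to break the ties. This is the usual way of making an optimizer unique, and we claim no novelty for it. It does nothing for the parts of $\Omega$ enclosed by walls of null capacity. If $d\geq3$, we attach these parts to the sources or to the sinks by thin tubes with null walls.

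\medskip\noindent{\bf Step 3. Large capacities.} We bypass the heavy edges of a cutset, as in \cite{CK,RT2}. To reach the exponent $\gamma$, each bypass is built at its own random scale.

\medskip\noindent{\bf Organization of the paper.} Section \ref{s:pre} contains the discrete constructions. Section \ref{s:lim} studies the continuous problem and the truncation. The local bounds are in sections \ref{s:low} and \ref{s:up}. Theorems \ref{t:main} and \ref{t:flow} are proved in section \ref{s:ldp}, and theorem \ref{t:opt} in section \ref{s:opt}. Hypotheses \ref{h:tail} and \ref{h:atom} are assumed only where stated. Claims about the lattice are made for $n$ large.

\section{Preliminary work}\label{s:pre}
\subsection{Sides}
For $X\subset\sZ^d_n$, let $\partial^eX$ be the set of edges with exactly one endpoint in $X$. A \emph{side} is a set $S$ with $\Gamma_n^1\subset S\subset\Omega_n\setminus\Gamma_n^2$. Then $\partial S=\partial^eS\cap\Pi_n$ is a cutset. Every cutset $\cE$ contains $\partial\br(\cE)$, with equality almost surely if $\cE$ is minimal.

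To treat $\Gamma^1$ and $\Gamma^2$ like the interior of $\Omega$, let $O^i$ be the union of the open balls with centre $x\in\Gamma^i$ and radius $d_2(x,\Gamma\setminus\Gamma^i)/3$. Then $O^i\cap\Gamma=\Gamma^i$ and $O^1\cap O^2=\emptyset$. The open set $O=\Omega\cup O^1\cup O^2$ is connected. We put
\[\widehat E=E\cup(O^1\setminus\Omega),\qquad\widehat S=S\cup\big((O^1\cap\sZ_n^d)\setminus\Omega_n\big).\]
Then $\fE=\partial^*\widehat E\cap O$, and we orient $v_E$ out of $\widehat E$. For a compact set $Q\subset O$ and every side $S$,
\begin{equation}\label{e:hat}
\text{the edges of $\partial^e\widehat S$ contained in $Q$ belong to $\partial S$.}
\end{equation}
Indeed, let $\langle x,y\rangle\subset Q$ with $y\notin\Omega_n$. Then $y$ lies in some $O^i$, at a distance from its complement that is bounded below. If $x\in\Omega_n$, the open cube of radius $1/n$ around $x$ meets both $\Omega$ and $\Omega^c$, so that $x\in\Gamma^i_n$. In all cases $x$ and $y$ are both in $\widehat S$ if $i=1$, and both outside $\widehat S$ if $i=2$.

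\subsection{The size of a minimal cutset}
The next result is a version of a theorem of Zhang \cite{Z}; see also \cite[remark 19]{CT1}. We need it uniformly in the truncation, so we give a proof. Like Zhang's, it combines a renormalization with a Peierls estimate.

\begin{prop}\label{p:size}
Let $\lambda,b>0$. There exist $\beta<\infty$, deterministic families $\cS_n$ of at most $e^{\beta N}$ cutsets with at most $\beta N$ edges each, and events $\cG_n$ with $\Prb(\cG_n^c)\le e^{-bN}$, such that the following holds on $\cG_n$. For every $M\in[1,\infty]$ and every cutset $\cE$ with $V^M(\cE)\le\lambda N$, there is $\cE'\in\cS_n$ whose edges of positive capacity all belong to $\cE$. The same is true for the cutsets of a fixed cylinder.
\end{prop}
\begin{proof}
{\bf Step 1. Renormalization.} Call $e$ open if $t(e)>0$. The open edges form a supercritical percolation. We measure distances in lattice units. For $K$ even and $u\in\sZ^d$, let $B_u=Ku+\{0,\dots,K-1\}^d$, and let $B_u^+$ be the union of the $B_{u'}$ with $\|u'-u\|_\infty\le1$. An open path is \emph{long} if its $\ell^\infty$-diameter is at least $K/2$. Given $a\in]0,1]$, we say that $u$ is \emph{good} if:
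\begin{itemize}
\item $B_u$ contains a long path;
\item all the long paths of $B_u^+$ lie in one open cluster $C_u$ of $B_u^+$;
\item no edge of $B_u^+$ has its capacity in $]0,a[$.
\end{itemize}
The probability of the first two conditions tends to $1$ as $K\to\infty$ (see \cite{P} and \cite[chapter 7]{G}). Choosing $K$ and then $a$, we make the probability $q$ of being bad as small as we wish. Sites at mutual $\ell^\infty$-distance at least $3$ are independent, and at most $c_d^m$ connected sets of $m$ sites contain a given site. The probability that one of these sets has at least $m/2$ bad sites is thus at most $(2c_d)^mq^{3^{-d}m/2}\le e^{-m}$.

Since $\Gamma$ is Lipschitz, there is a deterministic connected set $\cB_0$ of at most $CN$ sites that contains every $u$ such that $B_u$ is within distance $3K$ of $\Gamma$. Fix $u_0\in\cB_0$. Let $C_1=C+3^d\lambda/a$ and $m=\lceil\max(2C_1,b)N\rceil$. Let $\cG_n$ be the event that every connected set of $m$ sites containing $u_0$ has fewer than $m/2$ bad sites.

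Let $S=\br(\cE)$. Mark $u$ if $u\in\cB_0$, if $u$ is bad, or if $B_u^+$ contains an open edge of $\partial S$. At most $C_1N$ good sites are marked. On $\cG_n$, the connected component $\cB$ of the marked sites that contains $\cB_0$ has therefore fewer than $m$ sites.

\smallskip{\bf Step 2. Cleaning.} Let $X$ be a connected component of $\sZ^d\setminus\cB$, and let $\widetilde X$ be the union of its blocks. Either $\widetilde X$ misses $\Omega_n$, or all the $B_u^+$, $u\in X$, lie in $\Omega_n\setminus\Gamma_n$. Consider the second case. The sites $u\in X$ adjacent to $\cB$ are unmarked, so each $C_u$ is inside $S$ or disjoint from $S$. These sites form a set that is connected for the $\ell^\infty$-adjacency, because $\cB$ is connected \cite{T}. The clusters of two $\ell^\infty$-adjacent good sites intersect. Hence $\mathbf 1_S$ takes the same value $\sigma_X$ on all these clusters.

Call $x\in\widetilde X$ \emph{dissenting} if $\mathbf 1_S(x)\neq\sigma_X$. Such a vertex is \emph{retained} if it is joined to $\widetilde X^c$ by an open path whose vertices, except the last one, are dissenting vertices of $\widetilde X$. Give the value $\sigma_X$ to all the other dissenting vertices. Doing this for each $X$ produces a side $S'$.

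If $x$ has been changed and $\langle x,y\rangle$ is open, then $y$ is in $\widetilde X$ and is not retained. So $x$ and $y$ both end with the value $\sigma_X$. Therefore the open edges of $\partial S'$ belong to $\partial S$.

Next, consider an open path of dissenting vertices that starts in a block $B_u$ with $u$ adjacent to $\cB$. It is not long, since otherwise an initial part of it would be in $C_u$. So every edge of $\partial S'$ has an endpoint in $\bigcup_{u\in\cB}B_u^+$. There are at most $C'm$ such edges, and at most $mc_d^m$ choices for $\cB$. This defines $\cS_n$ and $\beta$, and we take $\cE'=\partial S'$.

We used only that the boundary is Lipschitz and that the sources and the sinks lie along it. The proof thus applies to a cylinder.
\end{proof}

Let $\cX_0=\{(E,\mu)\in\cX:E\in\sC\}$.
\begin{cor}\label{c:tight}
For $\lambda,b>0$, there is a compact set $\cK\subset\{z\in\cX_0:|z|\le\lambda\}$ such that $\ls(\phi_n\le\lambda N,\ \cZ_n\not\subset\cK^\ep)\le-b$ for all $\ep>0$.
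\end{cor}
\begin{proof}
On $\cG_n\cap\{\phi_n\le\lambda N\}$, a minimal cutset $\cE$ satisfies $\card\cE\le\card\cE'\le\beta N$. So $\bR(\cE)$ has bounded perimeter. Moreover $\cL(\bR(\cE)\setminus\Omega)=O(1/n)$, and $\mu_n(\cE)$ is carried by a fixed ball.
\end{proof}

\begin{lem}\label{l:end}
We have $\cJ_v(\lambda)\le-\|v\|_1\log G([0,\lambda/\|v\|_1])$. In particular, $\cJ_v$ is finite and continuous on $]\delta\|v\|_1,\infty[$. If $G(\{\delta\})=0$, then $\cJ_v(\delta\|v\|_1)=+\infty$.
\end{lem}
\begin{proof}
Take $\cH(A)=1$. For the first bound, require that the edges of a cutset of least cardinality have capacities at most $\lambda/\|v\|_1$. Then use \eqref{e:c1} and the lower semicontinuity of $\cJ_v^M$. Continuity follows from convexity.

Suppose that $G(\{\delta\})=0$. Fix $M>\delta\vee1$ and $b>0$, and apply proposition \ref{p:size} to $\cyl(A,1)$ with $\lambda=\delta\|v\|_1+1$. Let $\ep<1$. A cutset with $V^M(\cE)\le(\delta\|v\|_1+\ep)N$ has at least $N/2$ edges and satisfies $\sum_{e\in\cE}(t(e)\wedge M-\delta)\le2\ep N$. By Markov's inequality,
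\[\Prb\big(\tau_n^M(A,1)\le(\delta\|v\|_1+\ep)N\big)\le e^{-bN}+e^{(\beta+2)N}\big(\E e^{-(t(e)\wedge M-\delta)/\ep}\big)^{N/2}.\]
The expectation goes to $0$ with $\ep$. By \eqref{e:c2}, we get $\cJ_v^M(\delta\|v\|_1)\geq b$, and $b$ is arbitrary.
\end{proof}

\subsection{Covering by cubes and gluing}
Let $\theta\in]0,1/10[$. For $Q=Q(x,r)$ we write $Q^-=Q(x,(1-\theta)r)$. The constants $C$ below may depend on the sets and the measures under consideration, but not on $\theta$, $M$, $n$ or the cubes. A property of $Q(x,r)$ is \emph{typical} on a rectifiable set $\Sigma$ if, for almost every $x\in\Sigma$, it holds for all small $r$.

\begin{lem}\label{l:cover}
Let $\Sigma\subset O$ be rectifiable. Given finitely many typical properties, there is a finite family of disjoint cubes $Q_i=Q(x_i,r_i)\subset O$ with these properties such that $r_i\le\theta$, $\sum_ir_i^{d-1}\le C$ and $\cH(\Sigma\setminus\bigcup_i\operatorname{int}Q_i^-)\le C\theta$.
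\end{lem}
\begin{proof}
By \eqref{e:diff}, we may also require that $|s^{1-d}\cH(\Sigma\cap Q(x,s))-1|\le\theta$ for all $s\le r$. Every disjoint family then satisfies $\sum r_i^{d-1}\le2\cH(\Sigma)$. The Vitali theorem for $\cH$ \cite[theorem 1.10]{F} gives a finite disjoint family that covers $\Sigma$ up to measure $\theta$. Finally, $\cH(\Sigma\cap Q_i\setminus Q(x_i,(1-2\theta)r_i))\le C\theta r_i^{d-1}$.
\end{proof}

For $X\subset\sZ_n^d$, let $\partial_QX$ be the set of edges of $\partial^eX$ contained in $Q$.
\begin{lem}\label{l:glue}
Let $X,Y\subset\sZ_n^d$ and $Q=Q(x,r)$. There is $s\in[1-\theta,1-\theta/2]$ such that the set $Z$, equal to $X$ in $Q(x,sr)$ and to $Y$ elsewhere, has the following property. With at most $8d\card((X\Delta Y)\cap Q)/(\theta rn)$ exceptions, each edge of $\partial^eZ$ is in $\partial_QX$, or is an edge of $\partial^eY$ that is not contained in $Q^-$.
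\end{lem}
\begin{proof}
An exceptional edge has exactly one endpoint in $Q(x,sr)$, and this endpoint is in $X\Delta Y$. A given edge leaves $Q(x,sr)$ for a set of values of $s$ of length at most $2/(rn)$. We conclude by averaging over $s$.
\end{proof}

Let $F\in\sC$ and $x\in\fF$. Put $H=\{y:(y-x)\cdot v_F(x)<0\}$ and $H_n=H\cap\sZ_n^d$. We say that $Q=Q(x,r)$ is \emph{flat for $F$} if $\cL((\widehat F\Delta H)\cap Q)\le\theta^2r^d$ and if one of the following holds:
\begin{itemize}
\item $Q\subset\Omega$;
\item $x\in\Gamma^i$, $Q(x,2r)\subset O^i$, and $\Omega$ coincides with $H^c$ (if $i=1$) or with $H$ (if $i=2$) on the set of points of $Q(x,2r)$ at distance more than $\theta^2r$ from $\partial H$.
\end{itemize}
Flatness is typical on $\fF$, by the blow-up property and Rademacher's theorem. A \emph{patch} in a flat cube $Q$ is a set $X=\widehat S\cap Q$, where $S$ is a side, such that $\card(X\Delta(H_n\cap Q))\le5\theta^2(rn)^d$. We use two kinds of patches.

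\smallskip\noindent{\bf (P1)} If $S$ is a side and $\dis(\bR(S),F)<\theta^2r^d$, then $\widehat S\cap Q$ is a patch. By \eqref{e:hat}, $\partial_Q\widehat S\subset\partial S$.

\smallskip\noindent{\bf (P2)} Translate $Q\cap\partial H$ by $\pm3\theta^2rv_F(x)$, towards $\Omega$ if $x\in\Gamma$, and call the result $A$. Put $\tau(Q)=\tau_n^M(A,\theta^2r)$. This variable depends only on the edges of $Q$. Take an optimal cutset for it. Let $X$ consist of the vertices of $Q$ below the cylinder, and of the vertices of the cylinder that are joined to the lower half of its boundary, inside the cylinder, without using this cutset. The cylinder lies in $\Omega$, at positive distance from $\Gamma$, so $X$ is a patch. Moreover $V^M(\partial_QX)\le\tau(Q)$.

\begin{lem}\label{l:patch}
Let $F\in\sC$, and let $(Q_i)$ be a family of flat cubes given by lemma \ref{l:cover} for $\Sigma=\fF$. For all patches $X_i$ in $Q_i$, there is a side $T$ such that
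\[\dis(\bR(T),F)\le C\theta\qquad\text{and}\qquad\card\Big(\partial T\setminus\bigcup_i\partial_{Q_i}X_i\Big)\le C\theta N.\]
\end{lem}
\begin{proof}
{\bf Step 1. Discretization of $F$.} We build deterministic sides $Y_n$ such that $\dis(\bR(Y_n),F)\to0$ and, for every closed set $K\subset\sR^d$,
\begin{equation}\label{e:back}
\limsup_{n\to\infty}N^{-1}\card\{e\in\partial Y_n:e\cap K\neq\emptyset\}\le C\,\cH(\fF\cap K).
\end{equation}
Let $Y_n^0$ be the set of $x\in\Omega_n$ such that $\widetilde F$ fills more than half of $\bR(\{x\})$. Let $Y_n=(Y_n^0\cup\Gamma_n^1)\setminus\Gamma_n^2$. The convergence to $F$ follows from the Lebesgue density theorem.

If $\langle x,y\rangle\in\partial Y_n^0$, then $\widetilde F$ and its complement each fill at least a quarter of $\bR(\{x,y\})$. By the relative isoperimetric inequality, the perimeter of $\widetilde F$ in this box is at least $c/N$. These boxes have bounded overlap. So these edges contribute at most $C\cH(\partial^*\widetilde F\cap K\cap\overline\Omega)=C\cH(\fF\cap K\cap\Omega)$ to \eqref{e:back}.

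Every other edge of $\partial Y_n$ touches $\Gamma_n^1\setminus Y_n^0$ or $\Gamma_n^2\cap Y_n^0$. Let $A_n$ be the set of vertices of $\Gamma_n^1\setminus Y_n^0$ within distance $1/n$ of $K$. Let $A_n'$ be the set of points of $\Gamma$ within distance $2d/n$ of $A_n$. As $\Gamma$ is Lipschitz, $\card A_n\le CN\cH(A_n')$. A point that belongs to infinitely many $A_n'$ is in $(K\cap\overline{\Gamma^1})\setminus\widetilde F^{(1)}$. Almost every such point is in $\Gamma^1\cap\widetilde F^{(0)}\cap\partial^*\Omega$, so it has density $1/2$ for $\Omega\setminus F$ and lies in $\fF$. By Fatou's lemma, $\limsup\cH(A_n')\le\cH(\fF\cap K)$. The argument for $\Gamma^2$ is symmetric. This proves \eqref{e:back}.

\smallskip{\bf Step 2. Gluing.} By (P1), the sets $X_i$ and $\widehat Y_n$ differ in at most $10\theta^2(r_in)^d$ vertices of $Q_i$. Glue each $X_i$ into $\widehat Y_n$ by lemma \ref{l:glue}, and let $T$ be the trace on $\Omega_n$ of the resulting set. At each vertex $T$ agrees with some side, so $T$ is a side. We have $\dis(\bR(T),F)\le10\theta^2\sum r_i^d+o(1)$. There are at most $80d\,\theta N\sum r_i^{d-1}$ exceptional edges. The remaining edges are counted by \eqref{e:back} with $K=\sR^d\setminus\bigcup\operatorname{int}Q_i^-$.
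\end{proof}

\section{Properties of the limiting objects}\label{s:lim}
\subsection{The continuous problem}
A \emph{profile} is a Borel function $h:O\to[0,1]$ such that $\Sigma_h=\{h<1\}$ is rectifiable. It describes an environment in which the local capacity at $x$ is $h(x)$ times its typical value. With $v$ the normal to $\Sigma_h$, we set
\[\cI(h)=\int_{\Sigma_h}\cJ_v(h\,\nu(v))\,d\cH,\qquad\mu_{h,F}=h\,\nu(v_F)\,\cH|_\fF,\qquad\capa_h(F)=\mu_{h,F}(\sR^d),\]
\[\phi(h)=\inf_{F\in\sC}\capa_h(F),\qquad\cM(h)=\{(F,\mu_{h,F}):F\in\sC,\ \capa_h(F)=\phi(h)\}.\]
For $z=(E,\mu)\in\cX_0$, let $f=d\mu/d\cH|_\fE$. Let $h_z$ be the profile equal to $1\wedge(f/\nu(v_E))$ on $\fE$ and to $1$ elsewhere. Since $\mu\geq\mu_{h_z,E}$, we have $|z|\geq\phi(h_z)$, and
\begin{equation}\label{e:T}
z\in\fT\iff z\in\cM(h_z)\iff|z|=\phi(h_z).
\end{equation}
In that case $\wI(z)=\cI(h_z)$ and $|z|\le\phi(1)=\phi_\Omega$. If $z=(E,\mu)\in\cM(h)$, then $h_z\geq h$, with equality on $\fE$. It follows that
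\begin{equation}\label{e:restr}
z\in\cM(h)\quad\Longrightarrow\quad z\in\cM(h_z)\subset\cM(h)\quad\text{and}\quad\wI(z)\le\cI(h).
\end{equation}

\begin{lem}\label{l:stab}
The set $\cM(h)$ is not empty. If $h_k$ are profiles with $\cH(\{h_k\neq h\})\to0$ and if $z_k\in\cM(h_k)$, then a subsequence of $(z_k)$ converges to a point of $\cM(h)$.
\end{lem}
\begin{proof}
Let $W$ be open and let $Z$ be a Borel set with $\cH(Z)<\infty$. For $K\subset Z$ compact, the map $F\mapsto\mu_{1,F}(W\setminus K)$ is lower semicontinuous. It differs from $\mu_{1,F}(W\setminus Z)$ by at most $C\cH(Z\setminus K)$, uniformly in $F$. By inner regularity, $F\mapsto\mu_{1,F}(W\setminus Z)$ is lower semicontinuous. By Fatou's lemma, so is
\[F\longmapsto\mu_{h,F}(W)=\int_0^1\mu_{1,F}(W\setminus\{h\le s\})\,ds.\]
Moreover $\capa_h(F)\geq c(\cH(\fF)-\cH(\Sigma_h))$. So every minimizing sequence $(F_k)$ has a subsequence that converges to a minimizer $F$. Along this subsequence $\mu_{h,F_k}\to\mu_{h,F}$ weakly, by the semicontinuity on open sets and the convergence of the masses. Finally, $\mu_{h_k,F}-\mu_{h,F}$ tends to $0$ in total variation, uniformly in $F$. So minimizers for the $h_k$ form a minimizing sequence for $h$.
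\end{proof}

\subsection{Comparison with a competitor}
For $U\subset\cX$ open and $1\le M<\infty$, we define the event
\[D_n^M(U)=\{\text{there are a side $S$ and a measure $\mu'\geq\mu_n^M(\partial S)$ with }(\bR(S),\mu')\in U\}.\]
It decreases with $M$, and it occurs whenever $\cZ_n$ meets $U$.

\begin{prop}\label{p:comp}
Let $1\le M<\infty$ and $\ep>0$. Then $\ls(\phi_n^M>(\phi_\Omega+\ep)N)=-\infty$. Moreover, every $z\in\cX_0$ has an open neighbourhood $U$ such that
\[\ls\big(D_n^M(U),\ \phi_n^M>(\phi(h_z)+\ep)N\big)=-\infty.\]
\end{prop}
\begin{proof}
Let $z=(E,\mu)$ and $h=h_z$. Let $F$ minimize $\capa_h$, and put $w=h\nu(v_F)$. Cover $\fF$ by flat cubes such that $w(x_i)r_i^{d-1}\le\mu_{h,F}(Q_i)+\theta r_i^{d-1}$. If $h(x_i)<1$, then $x_i\in\fE$, and we require in addition that:
\begin{itemize}
\item $Q_i$ is flat for $E$ and $\mu(Q_i)<(w(x_i)+\theta)r_i^{d-1}$;
\item $v_E(x_i)=\pm v_F(x_i)$, with the sign $+$ if $x_i\in\Gamma$.
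\end{itemize}
All these properties are typical. Let $U$ be the set of $(E',\mu')$ such that $\dis(E',E)<\theta^2r_i^d$ and $\mu'(Q_i)<(w(x_i)+\theta)r_i^{d-1}$ whenever $h(x_i)<1$. It is open because the cubes are closed.

Suppose that $D_n^M(U)$ occurs, with a side $S$. If $h(x_i)<1$, let $X_i$ be $\widehat S\cap Q_i$, or its complement in $Q_i\cap\sZ^d_n$ if the normals are opposite. It is a patch for $F$ by (P1), since in the second case $Q_i\subset\Omega$. If $h(x_i)=1$, take the patch (P2). By \eqref{e:c3}, outside an event with $\ls=-\infty$, we have $V^M(\partial_{Q_i}X_i)\le(w(x_i)+\theta)r_i^{d-1}N$ for all $i$. Lemma \ref{l:patch} then gives $\phi_n^M\le(\capa_h(F)+CM\theta)N$. We choose $\theta$ with $CM\theta\le\ep$. For the first assertion, take $h=1$ and use only (P2).
\end{proof}

\subsection{Truncation of the capacities}
\begin{prop}\label{p:trunc}
Assume hypothesis \ref{h:tail}. For all $\ep,b>0$, we have $\ls(\phi_n>\phi_n^M+\ep N)\le-b$ for $M$ large enough. In particular $\ls(\phi_n>(\phi_\Omega+\ep)N)=-\infty$.
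\end{prop}
In this subsection we use lattice units, and $\Lambda(x,r)$ is the $\ell^\infty$-ball of $\sZ^d$. For an integer $r\geq1$, we say that $(x,r)$ is \emph{bad} if there is no set $W$ with
\[\Lambda(x,r)\subset W\subset\Lambda(x,2r)\qquad\text{and}\qquad V(\partial^eW)\le\kappa r^{d-1}.\]
This event depends only on the edges of $\Lambda(x,3r)$. Let $p_r$ be its probability.

\begin{lem}\label{l:bad}
Under hypothesis \ref{h:tail}, there is $\kappa$ such that $r^{1-d}\log p_r\to-\infty$.
\end{lem}
\begin{proof}
{\bf First case: $d\geq3$.} Let $m=2d(4r)^{d-1}$, let $\alpha>0$ be arbitrary and put $s=\alpha m^{\gamma-1}$. Let $t,t_1,t_2,\dots$ be independent with law $G$. Since $s(t\wedge m)\le\alpha t^\gamma$, for large $m$ we have
\[\E e^{s(t\wedge m)}\le1+s\,\E t+s^2\,\E\big[t^2e^{\alpha t^\gamma}\big]\le e^{s(\E t+1)}.\]
Consequently, for large $r$,
\[\Prb\big(t_1+\dots+t_m>(\E t+2)m\big)\le m\overline G(m)+e^{-sm}\le2e^{-\alpha m^\gamma}\le2e^{-\alpha r^{d-2}}.\]
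The $r$ sets $\partial^e\Lambda(x,j)$, $r\le j<2r$, are disjoint and have at most $m$ edges each. With $\kappa=2d\,4^{d-1}(\E t+2)$, we obtain $p_r\le2^re^{-\alpha r^{d-1}}$.

\smallskip{\bf Second case: $d=2$.} Let $w=\lfloor r^{1/10}\rfloor$ and $\xi_y=\min\{V(\partial^eW):y\in W\subset\Lambda(y,w)\}$. Let $C_k(y)$ be the cluster of $y$ for the edges of capacity larger than $k$. By counting trees, $\Prb(\card C_k(y)>j)\le(c_0\overline G(k))^j$ for an absolute constant $c_0$. If $\card C_k(y)\le w$, then $\xi_y\le4k\card C_k(y)$. We use this with $k=w$, and with a fixed $k_0$ such that $c_0\overline G(k_0)\le1/2$. This gives
\[\Prb(\xi_y>4w^2)\le(c_0\overline G(w))^w,\qquad\E[\xi_y\wedge4w^2]\le8k_0+4w^22^{-w}\le\kappa_0,\]
where $\kappa_0$ does not depend on $r$.

For $r\le j\le2r-w$, let $\Xi_j$ be the sum of the $\xi_y$ over the at most $16r$ vertices with $\|y-x\|_\infty=j$. Adding to $\Lambda(x,j)$ the optimal sets of these vertices gives a set $W$ between $\Lambda(x,r)$ and $\Lambda(x,2r)$ with $V(\partial^eW)\le\Xi_j$. The $\xi_y$ are independent within each class modulo $(2w+2)\sZ^2$. Hoeffding's inequality in each class yields, for $\kappa=16\kappa_0+1$,
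\[\Prb(\Xi_j>\kappa r)\le16r(c_0\overline G(w))^w+(2w+2)^2e^{-cr/w^8}.\]
For any $\alpha$, this is at most $e^{-\alpha w}$ when $r$ is large. We can choose at least $r/(4w)$ values of $j$ spaced by $2w+2$, and the corresponding $\Xi_j$ are independent. So $p_r\le e^{-\alpha r/4}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:trunc}]
Apply proposition \ref{p:size} with $\lambda=\phi_\Omega+1$ and $b$. Let $\eta>0$ be small and let $\alpha=(3\beta+b)/\eta$. By lemma \ref{l:bad}, there is $r_0$ with $\sum_{r\geq r_0}e^{\alpha r^{d-1}}p_r\le1$.

Let $\cG'_n$ be the event that $\sum_i\rho_i^{d-1}\le\eta N$ for every $\cE\in\cS_n$ and every family of bad pairs $(x_i,\rho_i)$ such that the $x_i$ are endpoints of edges of $\cE$, $\rho_i\geq r_0$, and the boxes $\Lambda(x_i,3\rho_i)$ are disjoint. By independence and a union bound,
\[1-\Prb(\cG_n')\le e^{\beta N}e^{-\alpha\eta N}\Big(1+\sum_{r\geq r_0}e^{\alpha r^{d-1}}p_r\Big)^{2\beta N}\le e^{-bN}.\]

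Let $M\geq1\vee(\lambda r_0^{d-1}/\eta)$. We work on $\cG_n\cap\cG_n'\cap\{\phi_n^M\le\lambda N\}$, whose complement has $\ls\le-b$ by proposition \ref{p:comp}. There is $\cE\in\cS_n$ with $V^M(\cE)=\phi_n^M$. Call an edge of $\cE$ heavy if its capacity exceeds $M$. Let $A$ contain one endpoint of each heavy edge, so that $\card A\le\lambda N/M$. For $x\in A$, let $\rho(x)$ be the largest $r\geq r_0$ such that $(x,r)$ is bad, or $r_0$ if there is none. It is almost surely finite.

Go through $A$ by decreasing values of $\rho$, and select $x$ if $\Lambda(x,3\rho(x))$ misses the boxes already selected. We get pairs $(x_i,\rho_i)$ such that $A\subset\bigcup\Lambda(x_i,6\rho_i)$ and
\[\sum_i\rho_i^{d-1}\le\eta N+r_0^{d-1}\card A\le2\eta N.\]
The pair $(x_i,6\rho_i)$ is not bad; let $W_i$ be a corresponding set. Its diameter is at most $24(2\eta)^{1/(d-1)}n$. For $\eta$ small, $W_i$ cannot meet both $\Gamma_n^1$ and $\Gamma_n^2$. Hence a path from $\Gamma_n^1$ to $\Gamma_n^2$ that uses a heavy edge also uses an edge of some $\partial^eW_i$. Replacing the heavy edges of $\cE$ by $\bigcup\partial^eW_i\cap\Pi_n$ thus gives a cutset, and
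\[\phi_n\le\phi_n^M+2\kappa6^{d-1}\eta N\le\phi_n^M+\ep N\]
for $\eta$ small. The last assertion follows from this and proposition \ref{p:comp}.
\end{proof}

\section{Lower bound}\label{s:low}
\subsection{Building a cheap cutset}
\begin{prop}\label{p:low}
For $z\in\cX_0$, $U$ an open neighbourhood of $z$ and $1\le M<\infty$, we have $\li(D_n^M(U))\geq-\cI(h_z)$.
\end{prop}
\begin{proof}
Let $z=(E,\mu)$ and $w=h_z\nu(v_E)$. Let $g=\cJ_{v_E}(w)$, which we may assume to be integrable on $\fE$. By \eqref{e:diff}, we can cover $\fE$ by flat cubes such that
\[(w(x_i)-\theta)r_i^{d-1}\le\mu(Q_i),\qquad(g(x_i)-\theta)r_i^{d-1}\le\int_{\fE\cap Q_i}g\,d\cH.\]
Let $A_n$ be the event that $\tau(Q_i)\le(w(x_i)+\theta)r_i^{d-1}N$ for all $i$. By independence and \eqref{e:c2}, $\li(A_n)\geq-\cI(h_z)-C\theta$.

On $A_n$, apply lemma \ref{l:patch} to the patches (P2). We get a side $T$ with $\mu_n^M(\partial T)\le m_0+\sum_im_i$. Here $m_0$ has mass at most $CM\theta$, and $m_i$ is carried by $Q_i$ and has mass at most $\mu(Q_i)+2\theta r_i^{d-1}$. Increase each $m_i$ so that it has exactly this mass, and put
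\[\mu'=m_0+\sum_im_i+\mu|_{\sR^d\setminus\bigcup Q_i}.\]
Since $r_i\le\theta$, the pair $(\bR(T),\mu')$ is within distance $CM\theta$ of $z$. So $A_n\subset D_n^M(U)$ for small $\theta$. We let $\theta$ go to $0$.
\end{proof}

\subsection{Selecting one minimizer}
This subsection is deterministic. Its goal is the following statement.
\begin{prop}\label{p:select}
Assume hypothesis \ref{h:atom}. Let $\wI(z)<\infty$, let $U$ be a neighbourhood of $z$ and let $\ep>0$. There is a profile $h$ such that $\cM(h)\subset U$ and $\cI(h)\le\wI(z)+\ep$.
\end{prop}

We say that $D\in\sC$ is \emph{sealed} for $h$ if $h=0$ almost everywhere on $\partial^*D\cap O$. By \eqref{e:ops}, the sealed sets are stable under unions, intersections and differences. Their perimeters in $\Omega$ are at most $\cH(\Sigma_h)$. They are stable under limits for $\dis$, by the first argument in the proof of lemma \ref{l:stab}, applied to $\partial^*D$ with $W=O$ and $Z=\{h=0\}$. So they form a compact family, stable under countable unions.

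This has two consequences. There is a largest sealed set, up to a negligible set. Moreover, every sealed set is a finite or countable union of \emph{atoms}, that is, of minimal sealed sets of positive volume. Indeed, repeated halving of a part without atoms would give infinitely many sealed sets at a fixed positive distance from each other.

Finally, let $F$ minimize $\capa_h$ and let $D$ be sealed. By \eqref{e:ops}, $\capa_h(F\cup D)\le\mu_{h,F}(D^{(0)})$. Therefore $\mu_{h,F}(D^{(1)})=0$, and \eqref{e:ops} shows that
\begin{equation}\label{e:split}
D\cap F\text{ and }D\setminus F\text{ are sealed.}
\end{equation}

\begin{lem}\label{l:lower}
Suppose that $G(\{\delta\})=0$ or $\delta=0$. Let $z=(E,\mu)$ with $\wI(z)<\infty$, and let $\ep>0$. There are a profile $h$ and a point $z'=(E,\mu')\in\cM(h)$ within distance $\ep$ of $z$ such that $\cI(h)\le\wI(z)+\ep$, and $|z'|<|z|$ unless $\mu=0$. Every element of $\cM(h)$ is of the form $(F,\mu')$ with $E\Delta F$ sealed for $h$. If $G(\{\delta\})=0$, then $\cM(h)=\{z'\}$.
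\end{lem}
\begin{proof}
Write $\mu=f\cH|_\fE$. By lemma \ref{l:end}, at almost every point where $f>0$ we have $f>\delta\|v_E\|_1$, and $\cJ_{v_E}$ is continuous at $f$. Given $\eta\in]0,1/2[$, let $f'(x)=(1-1/k)f(x)$, where $k=k(x)$ is the least integer larger than $1/\eta$ such that $\cJ_{v_E(x)}(f'(x))\le\cJ_{v_E(x)}(f(x))+\eta$. Put $\mu'=f'\cH|_\fE$ and $h=h_{z'}$. The bounds on the distance and on $\cI(h)$ hold for $\eta$ small. For $F\in\sC$,
\[\capa_h(F)-\capa_h(E)=\big(\capa_{h_z}(F)-\capa_{h_z}(E)\big)+\int_{\fE\setminus\fF}(f-f')\,d\cH,\]
and both terms on the right are non-negative. So $z'\in\cM(h)$.

If $F$ is any minimizer, then $f=0$ on $\fE\setminus\fF$. Hence $\capa_h(F)=\capa_h(E)+\int_{\fF\setminus\fE}\nu(v_F)\,d\cH$, and $\fF\setminus\fE$ is negligible. So $\mu_{h,F}=\mu'$, and $E\Delta F=\widehat E\Delta\widehat F$ is sealed by \eqref{e:ops}. If $G(\{\delta\})=0$, then $f'>0$ almost everywhere by lemma \ref{l:end}. The indicator function of a sealed set is then constant on the connected set $O$. It vanishes on $O\setminus\Omega$, so $F=E$.
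\end{proof}

Let $\cM^1(h,D)$ be the set of $(F,\mu)\in\cM(h)$ with $D\subset F$, and let $\cM^2(h,D)$ be the set of those with $D\cap F=\emptyset$, up to sets of null volume.

\begin{lem}\label{l:tube}
Suppose that $d\geq3$ and $G(\{0\})>0$. Let $D$ be sealed for $h$, let $i\in\{1,2\}$ and let $\ep>0$. There are a profile $h'$ and a set $T$ with $\cL(T)\le\ep$ such that
\[\cI(h')\le\cI(h)+\ep,\qquad\cM(h')\subset\cM^i(h,D)^\ep.\]
Moreover, if $D'$ is sealed for $h$ and disjoint from $D$, then $D'\setminus T$ is sealed for $h'$.
\end{lem}
\begin{proof}
We treat $i=1$. The other case follows by exchanging $\Gamma^1$ with $\Gamma^2$ and $F$ with $\Omega\setminus F$.

\smallskip{\bf Step 1. The tube.} Let $D_1,D_2,\dots$ be the atoms of $D$, and let $x_j\in\Omega$ be a point of density $1$ of $D_j$. Fix $k\geq1$. Take a small open ball $P\subset O^1$ centred on $\Gamma^1$. Take a polygonal line in $\Omega$ that meets $P$ and passes through the $x_j$ with $j\le k$. Let $W_k$ be the union of $P$ and of a thin open neighbourhood of this line contained in $\Omega$, and let $T_k=W_k\cap\Omega$. As $d\geq3$, the line is $\cH$-negligible, and the area of the boundary of its $r$-neighbourhood tends to $0$ with $r$. We can thus arrange that
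\[\cL(T_k)+\cH(\partial T_k)+\cH(\Sigma_h\cap W_k)\le1/k.\]
Define
\[h_k=1\ \text{ on }W_k,\qquad h_k=0\ \text{ on }\big(\partial^*(D\cup T_k)\cap O\big)\setminus W_k,\qquad h_k=h\ \text{ elsewhere.}\]
Since $D$ is sealed, $\{h_k\neq h\}\subset\partial T_k\cup(\Sigma_h\cap W_k)$. By lemma \ref{l:end}, $\cJ_v\le-\sqrt d\log G(\{0\})$, so $\cI(h_k)\to\cI(h)$. The set $D'\setminus T_k=D'\setminus(D\cup T_k)$ has its reduced boundary in $(\partial^*D'\cup\partial^*(D\cup T_k))\setminus W_k$, so it is sealed for $h_k$.

\smallskip{\bf Step 2. The minimizers.} Let $F$ minimize $\capa_{h_k}$ and let $F'=F\cup D\cup T_k$. The set $\widehat{F'}$ contains the open set $W_k$, so it has no boundary there. By \eqref{e:ops},
\[\capa_{h_k}(F')\le\mu_{h_k,F}\big(D^{(0)}\setminus W_k\big).\]
The minimality of $F$ gives $\mu_{h_k,F}(W_k\cup D^{(1)})=0$. As $h_k=1$ on $W_k$, the set $\widehat F$ has no perimeter in the connected open set $W_k$. It contains $P\setminus\Omega$, so $T_k\subset F$.

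Moreover $h_k\geq h$ on $D^{(1)}$, so $h=0$ on $\fF\cap D^{(1)}$. By \eqref{e:ops}, $F\cap D$ is sealed for $h$. For $j\le k$, this set meets the atom $D_j$ in positive volume, because $T_k$ is a neighbourhood of $x_j$. So $F$ contains $D_j$ for all $j\le k$.

By lemma \ref{l:stab}, every sequence of points $z_k\in\cM(h_k)$, with $k\to\infty$, now has a limit point in $\cM^1(h,D)$. We take $h'=h_k$ and $T=T_k$ with $k$ large.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:select}]
Let $h$ and $z'=(E,\mu')$ be given by lemma \ref{l:lower}. If $G(\{\delta\})=0$, we are done. Otherwise $G(\{0\})>0$ and $d\geq3$. Let $D$ be the largest sealed set for $h$. By \eqref{e:split}, the sets $D^1=D\cap E$ and $D^2=D\setminus E$ are sealed.

Apply lemma \ref{l:tube} to $h$, $D^1$ and $i=1$. Each point of $\cM(h')$ is within distance $\ep$ of a pair $(F,\mu')$ with $E\subset F\subset E\cup D^2$. So each point of $\cM^2(h',D^2\setminus T)$ is within distance $3\ep$ of $z'$. Apply the lemma again, to $h'$, $D^2\setminus T$ and $i=2$. We obtain a profile $h''$ such that $\cI(h'')\le\wI(z)+3\ep$ and $\cM(h'')$ is within distance $5\ep$ of $z$. As $\ep$ is arbitrary, the result follows.
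\end{proof}

\section{Upper bound}\label{s:up}
\begin{prop}\label{p:up}
Let $z_1,z_2\in\cX_0$ and $b<\cI(h_{z_1}\wedge h_{z_2})$. There are $M<\infty$ and open neighbourhoods $U_1$ of $z_1$ and $U_2$ of $z_2$ such that
\[\ls\big(D_n^M(U_1)\cap D_n^M(U_2)\big)\le-b.\]
\end{prop}
\begin{proof}
Write $z_j=(E_j,\mu_j)$ and $h=h_{z_1}\wedge h_{z_2}$. Let $v$ be the normal to $\Sigma_h$ and let $w=h\nu(v)$. For $x\in\Sigma_h$, choose $j=j(x)$ with $h(x)=h_{z_j}(x)$. Then $x\in\fE_j$, and $w(x)$ is the density of $\mu_j$ at $x$. The functions $g=M\wedge\cJ_v^M(w+1/M)$ increase to $\cJ_v(w)$ as $M\to\infty$. We fix $M$ such that $\int_{\Sigma_h}g\,d\cH>b$.

Cover $\Sigma_h$ by cubes $Q_i$ such that, for $j=j(x_i)$, the cube $Q_i$ is flat for $E_j$ and
\[\mu_j(Q_i)<(w(x_i)+\theta)r_i^{d-1},\qquad\int_{\Sigma_h\cap Q_i}g\,d\cH\le(g(x_i)+\theta)r_i^{d-1}.\]
For $\theta$ small, $\sum_ig(x_i)r_i^{d-1}>b$. Let $U_j$ be the open set of the pairs $(E',\mu')$ such that $\dis(E',E_j)<\theta^2r_i^d$ and $\mu'(Q_i)<(w(x_i)+\theta)r_i^{d-1}$ for all $i$ with $j(x_i)=j$.

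Suppose that both events occur, with sides $S_1$ and $S_2$. Fix $i$ and let $j=j(x_i)$. By (P1), $\widehat S_j\cap Q_i$ is a patch. Glue it into the discrete half-space $H_n$ by lemma \ref{l:glue}. The resulting set $Z$ agrees with $H_n$ near the boundary of $Q_i$. So $\partial_{Q_i}Z$ is a cutset of the cylinder $Q_i=\cyl(A_i,r_i/2)$, where $A_i=Q_i\cap\partial H$. All its edges are in $\partial S_j$, except at most $C\theta r_i^{d-1}N$ of them. For $\theta$ small, we get
\[\tau_n^M(A_i,r_i/2)\le(w(x_i)+\theta+CM\theta)r_i^{d-1}N\le(w(x_i)+1/M)r_i^{d-1}N.\]
These events are independent, because the cubes are disjoint. By \eqref{e:c1}, their intersection has $\ls\le-\sum_ig(x_i)r_i^{d-1}$.
\end{proof}

\section{Large deviation principles}\label{s:ldp}
The next two propositions do not require hypothesis \ref{h:atom}.

\begin{prop}\label{p:UB}
Assume hypothesis \ref{h:tail}. Let $\cF\subset\cX$ be closed and let $b<\inf_\cF\wI$. There is $\ep>0$ such that $\ls(\cZ_n\cap\cF^\ep\neq\emptyset)\le-b$.
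\end{prop}
\begin{proof}
We may assume that $b>0$. Let $\cK$ be given by corollary \ref{c:tight} with $\lambda=\phi_\Omega+1$. By proposition \ref{p:trunc},
\begin{equation}\label{e:tight}
\forall\ep>0\qquad\ls(\cZ_n\not\subset\cK^\ep)\le-b.
\end{equation}
We claim that each $z\in\cK\cap\cF$ has an open neighbourhood $U$ with $\ls(\cZ_n\cap U\neq\emptyset)\le-b$. If $z\in\fT$, this is proposition \ref{p:up} with $z_1=z_2=z$.

If $z\notin\fT$, then $|z|=\phi(h_z)+3\eta$ with $\eta>0$, by \eqref{e:T}. Choose $M$ by proposition \ref{p:trunc} and then $U$ by proposition \ref{p:comp}, both with error $\eta$. Shrink $U$ so that $|z'|>|z|-\eta$ for $z'\in U$. If $\cZ_n$ meets $U$, then $D_n^M(U)$ occurs and $\phi_n>(\phi(h_z)+2\eta)N$. So either $\phi_n>\phi_n^M+\eta N$ or $\phi_n^M>(\phi(h_z)+\eta)N$. This proves the claim.

Finitely many of these neighbourhoods cover $\cK\cap\cF$. By compactness, they cover $\cK^\ep\cap\cF^\ep$ for $\ep$ small.
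\end{proof}

\begin{prop}\label{p:LB}
Assume hypothesis \ref{h:tail}. For every profile $h$ and every open set $U\supset\cM(h)$, we have $\li(\cZ_n\subset U)\geq-\cI(h)$.
\end{prop}
\begin{proof}
Pick $z\in\cM(h)$. By \eqref{e:restr}, we may assume that $h=h_z$. We may also assume that $b=\cI(h)<\infty$. Let $\cK$ be given by corollary \ref{c:tight} for $\lambda=|z|+1$ and $b+1$. Consider the compact set
\[\cK'=\{z'\in\cK\setminus U:|z'|\le|z|\}.\]

Let $z'=(F,\mu')\in\cK'$. Suppose that $h_{z'}\geq h$ almost everywhere. Then $\mu'\geq\mu_{h,F}$, and the mass of $\mu_{h,F}$ is at least $\phi(h)=|z|$. This forces $z'\in\cM(h)\subset U$, which is false. So $h_{z'}<h$ on a set of positive measure, and $\cI(h\wedge h_{z'})>b$ by \eqref{e:strict}.

Apply proposition \ref{p:up} to each pair $(z,z')$ and extract a finite covering of $\cK'$. We obtain $M_0$, an open neighbourhood $U_0$ of $z$ and an open set $W\supset\cK'$ such that
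\[\ls\big(D_n^{M_0}(U_0),\ \cZ_n\cap W\neq\emptyset\big)<-b.\]
By compactness, there is $\ep\in]0,1/2[$ such that $W$ contains every $z'\in\cK^\ep\setminus U$ with $|z'|\le|z|+2\ep$. Shrink $U_0$ so that its points have mass less than $|z|+\ep$. Choose $M\geq M_0$ with $\ls(\phi_n>\phi_n^M+\ep N)\le-b-1$.

By proposition \ref{p:low}, $\li(D_n^M(U_0))\geq-b$. This bound is unchanged if we remove the three events
\[\{\phi_n>\phi_n^M+\ep N\},\qquad\{\phi_n\le\lambda N,\ \cZ_n\not\subset\cK^\ep\},\qquad D_n^{M_0}(U_0)\cap\{\cZ_n\cap W\neq\emptyset\},\]
since each has $\ls<-b$. On what remains, $\phi_n\le(|z|+2\ep)N$ and $\cZ_n\subset\cK^\ep\setminus W$. Hence $\cZ_n\subset U$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
The upper bound is given by proposition \ref{p:UB}. The lower bound follows from propositions \ref{p:select} and \ref{p:LB}.

If $b<\wI(z)$, proposition \ref{p:UB} with $\cF=\{z\}$ gives an open ball $B$ around $z$ with $\ls(\cZ_n\cap B\neq\emptyset)\le-b$. By the lower bound, $\wI\geq b$ on $B$. So $\wI$ is lower semicontinuous. In the same way, \eqref{e:tight} and the lower bound show that $\wI\geq b$ outside the compact set $\cK$ associated with any $b>0$. So the level sets of $\wI$ are compact.
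\end{proof}

\begin{proof}[Proof of theorem \ref{t:flow}]
{\bf Step 1. The function $J$.} By \eqref{e:T} and \eqref{e:restr}, $J(\lambda)=\inf\{\cI(h):\phi(h)=\lambda\}$. So $J(\phi_\Omega)=0$, and $J$ is infinite beyond $\phi_\Omega$. For $s\in[0,1]$, let $h_s=1-s(1-h)$. Then $\cI(h_s)\le\cI(h)$, and $\phi(h_s)$ moves continuously from $\phi_\Omega$ to $\phi(h)$. Hence
\[J(\lambda)=\inf\{\cI(h):\phi(h)\le\lambda\}\qquad\text{for }\lambda\le\phi_\Omega,\]
and $J$ is non-increasing on $[0,\phi_\Omega]$.

\smallskip{\bf Step 2. The upper bound in (i).} Take $\cK$ from corollary \ref{c:tight}, with $b$ arbitrarily large. Each $z\in\cK$ satisfies $\phi(h_z)\le\lambda$, so $\cI(h_z)\geq J(\lambda)$. We cover $\cK$ by finitely many neighbourhoods given by proposition \ref{p:up} with $z_1=z_2$, and we obtain $\ls(\phi_n\le\lambda N)\le-J(\lambda)$. If $\lambda<\phi_\Omega$, then $\cI(h_z)>0$ for each $z\in\cK$, and the same argument gives $\ls(\phi_n\le\lambda N)<0$.

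\smallskip{\bf Step 3. The lower bound in (i).} Let $|z|<\lambda$ and $\wI(z)<\infty$. By proposition \ref{p:low}, $\li(\phi_n^M\le\lambda N)\geq-\wI(z)$ for all $M$. Take $\beta$ from proposition \ref{p:size} with $b=\wI(z)+1$. It does not depend on $M$. Fix an order on the cutsets along which the cardinality is non-decreasing, and let $\cE^M$ be the first cutset that minimizes $V^M$.

For a fixed cutset $\cE$, the event $A_\cE=\{\cE^M=\cE,\ V^M(\cE)\le\lambda N\}$ is decreasing in $(t(e))_{e\in\cE}$ when the other capacities are frozen. By the Harris inequality,
\[\Prb(A_\cE,\ t(e)\le M\text{ for all }e\in\cE)\geq G([0,M])^{\card\cE}\,\Prb(A_\cE).\]
On the event of the left-hand side, $\phi_n\le\lambda N$. Summing over the cutsets with at most $\beta N$ edges gives
\[\Prb(\phi_n\le\lambda N)\geq G([0,M])^{\beta N}\big(\Prb(\phi_n^M\le\lambda N)-e^{-bN}\big).\]
We let $n$ and then $M$ go to infinity, and we get $\li(\phi_n\le\lambda N)\geq-\wI(z)$. This is the lower bound. Together with step 2, it shows that $J>0$ on $[0,\phi_\Omega[$. If $G(\{\delta\})=0$ or $\delta=0$, lemma \ref{l:lower} gives $J(\lambda^-)=J(\lambda)$.

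\smallskip{\bf Step 4. Proof of (ii).} Assume hypothesis \ref{h:tail}. The upper bound follows from proposition \ref{p:UB}. The lower bound follows from proposition \ref{p:LB}, because all the points of $\cM(h)$ have mass $\phi(h)$. For $\cF=\{z:|z|=\lambda\}$, the set $\cF^\ep$ contains every point whose mass differs from $\lambda$ by less than $\ep$. So $J$ is lower semicontinuous, by the argument used for $\wI$. Its level sets lie in $[0,\phi_\Omega]$, so it is good. The converse follows from theorem \ref{t:opt}(i).
\end{proof}

\section{Optimality of the hypotheses}\label{s:opt}
\subsection{Heavy tails}
The obstruction is a single path of very large capacities. This scenario is well known; see for instance the discussion in \cite[section 1.3.2]{DT2}.
\begin{proof}[Proof of theorem \ref{t:opt}(i)]
There is a lattice path with at most $Cn$ edges, inside a fixed compact subset of $O$, from $O^1\setminus\Omega_n$ to $O^2\setminus\Omega_n$. By \eqref{e:hat}, it meets every cutset. So $\Prb(\phi_n\geq\lambda N)\geq\overline G(\lambda N)^{Cn}$. If $\ls(\phi_n\geq\lambda N)=-\infty$ for some $\lambda>0$, then $n^{2-d}\log\overline G(\lambda n^{d-1})\to-\infty$. As $\overline G$ is monotone, this implies hypothesis \ref{h:tail}. Finally, $\wI$ is infinite on the closed set $\{z:|z|\geq\phi_\Omega+1\}$.
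\end{proof}

\subsection{An atom at zero in the plane}
\begin{proof}[Proof of theorem \ref{t:opt}(ii)]
Let $\rho<1/10$ and
\[\Omega=]0,1[^2,\qquad\Gamma^1=\{0\}\times]0,\rho[,\qquad\Gamma^2=\{1\}\times]0,1[,\qquad E=]\tfrac12,\tfrac12+\rho[^2.\]
Then $(E,0)\in\fT$, and $\wI(E,0)\le-5\rho\log G(\{0\})$ by lemma \ref{l:end}.

Let $\cE$ be any cutset with $\dis(\bR(\cE),E)<\rho^2$. There is a path $\pi$ that avoids $\cE$ and joins $\Gamma_n^1$ to a vertex within distance $1/n$ of $E$. For $s\in[2/3,1]\cap(\sZ/n)$, the paths $\{y\in\Omega_n:\|y-(1,0)\|_\infty=s\}$ are disjoint, and each meets both $\pi$ and $\Gamma_n^2$. Take a subset of $\cE$ that separates these two connected sets and is minimal for inclusion. It has at least $n/3$ edges. By planar duality, it contains a self-avoiding dual path with at least $n/4$ edges.

Since $G(\{0\})<1/2$, there are $a,c,C>0$, depending only on $G$, with the following property \cite[proposition 5.8]{K}. The probability that some self-avoiding path from a given vertex has at least $k$ edges and weight less than $ak$ is at most $Ce^{-ck}$. Consider the neighbourhood
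\[U=\{(E',\mu):\dis(E',E)<\rho^2,\ \mu(\sR^2)<a/4\}\]
of $(E,0)$. The probability that $(\bR(\cE),\mu_n(\cE))\in U$ for some cutset $\cE$ is at most $C'n^2e^{-cn/4}$. For $\rho$ small we have $\wI(E,0)<c/4$, so the lower bound fails.
\end{proof}

\subsection{An atom at a positive minimum}
We assume hypothesis \ref{h:tail}, $\delta>0$ and $p=G(\{\delta\})>0$. Put $\nu_1=\nu(e_1)\geq\delta$. Let $A,B\subset]0,1[$ be non-empty open sets with countable boundaries. We denote their lengths by $|A|$ and $|B|$, and we assume that $|B|\le1/8$. Let
\[\Omega=]0,L[\times]0,1[^{d-1},\qquad\Gamma^1=\{0\}\times A\times]0,1[^{d-2},\qquad\Gamma^2=\{L\}\times B\times]0,1[^{d-2}.\]
The quantity $\Delta(A,B)=\delta|A|-\nu_1|B|$ compares the least possible capacity of the sources with the typical capacity of the sinks.

\begin{lem}\label{l:box}
There is $L$, depending only on $d$ and $G$, such that:
\begin{enumerate}
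\item[(a)] if $\Delta(A,B)>0$, then $\ls(\text{some minimal cutset has }\cL(\bR(\cE))\le L/3)=-\infty$;
\item[(b)] if $\Delta(A,B)<0$, then $\li(\text{every minimal cutset has }\cL(\bR(\cE))<L/4)\geq\log p$.
\end{enumerate}
\end{lem}
\begin{proof}
For $F\in\sC$, let $u(s)$ be the area of the slice $F\cap\{x_1=s\}$, and let $y=1-u$. Infima and variations of these functions are essential ones. By the slicing and trace properties of sets of finite perimeter,
\[\Var u\le\int_{\fF\cap\Omega}|v_F\cdot e_1|\,d\cH,\qquad\cH(\fF\cap\Gamma^1)\geq|A|-u(0^+),\qquad\cH(\fF\cap\Gamma^2)\geq|B|-y(L^-).\]
The relative isoperimetric inequality in the slices gives, with the convention $0^0=0$,
\begin{equation}\label{e:slice}
\int_{\fF\cap\{0<x_1<s\}}\sum_{j\geq2}|v_F\cdot e_j|\,d\cH\geq c\int_0^s(u\wedge y)^\gamma.
\end{equation}

(a) Let $\cL(F)\le L/3$ and $m=\inf u$. Then $u\le1/2$ on a set of length at least $L/3$. For $L$ large,
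\[\int_\fF\|v_F\|_1\,d\cH\geq|A|-u(0^+)+\Var u+cmL/3\geq|A|-m+cmL/3\geq|A|.\]
If $z=(F,\mu)$ had a finite rate, the density of $\mu$ would be at least $\delta\|v_F\|_1$. We would then have $\delta|A|\le|z|\le\capa_1(\Omega)=\nu_1|B|$, which is false. We conclude by proposition \ref{p:UB}.

(b) Let $h=\delta/\nu_1$ on $\Gamma^1$ and $h=1$ elsewhere. By lemma \ref{l:end}, $\cI(h)\le-\log p$. By proposition \ref{p:LB}, it is enough to show that every minimizer $F$ of $\capa_h$ has volume less than $L/4$. Suppose that $\cL(F)\geq L/4$. By convexity and symmetry, $\nu(v)\geq\nu_1|v\cdot e_1|$. Hence
\[\nu_1\big(\Var u+(|B|-y(L^-))_+\big)\le\capa_h(F)\le\capa_h(\emptyset)=\delta|A|<\nu_1|B|.\]
It follows that $\Var u<1/8$, so $u\geq1/8$. It also follows that $\Var y<y(L^-)$, so $\inf y>0$.

Compare $F$ with $F\cup(\Omega\cap\{x_1<s\})$. For almost every $s$, this gives $\mu_{h,F}(\{x_1<s\})\le\nu_1y(s)$. By \eqref{e:slice}, the function $Y(s)=\int_0^sy^\gamma$ thus satisfies $0<Y\le Cy\le C$, where $C$ depends only on $d$ and $G$. Then $Y'\geq(Y/C)^\gamma$, and
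\[C^{1-\gamma}\geq Y(L)^{1-\gamma}\geq(1-\gamma)C^{-\gamma}L.\]
This is impossible for $L$ large.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:opt}(iii)]
We build sources and sinks whose discretizations alternate between the two cases of lemma \ref{l:box}. Let $b_0=\delta/(8\nu_1)$ and $0<\eta<\delta b_0/3$. We start from $A_0=]0,1/8+\eta/\delta[$ and $B_0=]0,b_0[$, and we construct pairs $(A_k,B_k)$ with $\Delta(A_k,B_k)=(-1/2)^k\eta$.

Given $(A_k,B_k)$, use lemma \ref{l:box} to choose $n_k>n_{k-1}$ as follows. If $k$ is even, the event in (a) for this pair has probability at most $\exp(-kn_k^{d-1})$ at $n=n_k$. If $k$ is odd, the event in (b) has probability at least $\exp((\log p-1)n_k^{d-1})$ at $n=n_k$.

Next, take finitely many disjoint closed intervals, each of length less than $1/n_k$, in the window $]2^{-k-1}b_0,2^{-k}b_0[$. If $k$ is even, we give them the total length $3\eta2^{-k-1}/\delta$ and remove them from $A_k$. If $k$ is odd, we give them the total length $3\eta2^{-k-1}/\nu_1$ and remove them from $B_k$. The window is long enough, by the choice of $\eta$. This defines $(A_{k+1},B_{k+1})$.

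Let $A=\bigcap A_k$ and $B=\bigcap B_k$. The removed intervals accumulate only at $0$. So $A$ and $B$ are open with countable boundaries, and hypothesis \ref{h:dom} holds. An open interval of length $2/n_k$ that meets $A_k$ also meets $A$. Indeed, if it meets an interval removed from $A_j$ with $j\geq k$, it contains points immediately outside that interval, and these points are in $A$. The same holds for $B$. Hence $(A,B)$ and $(A_k,B_k)$ define the same discrete model at $n=n_k$.

Consider the closed set $\cF=\{(E,\mu):\cL(E)\le L/4\}$ and the open set $U=\{(E,\mu):\cL(E)<L/3\}$. For the pair $(A,B)$ and any measurable choice of $Z_n\in\cZ_n$, we have
\[\ls(Z_n\in\cF)\geq\log p-1,\qquad\li(Z_n\in U)=-\infty.\]
Since $\cF\subset U$, a large deviation principle with a rate function $I$ would give
\[\ls(Z_n\in\cF)\le-\inf_\cF I\le-\inf_UI\le\li(Z_n\in U),\]
which is a contradiction.
\end{proof}

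\end{document}
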